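\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sX}{\mathcal X}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\CV}{\operatorname{CV}}
\newcommand{\ab}{\lvert\cdot\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Marginals of semimartingales]{Marginals of semimartingales via weak $L^1$ transport and shadows}
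\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families $(\mu_t)_{t\in[0,1]}$ of probability measures on the real line are the one-dimensional marginals of a semimartingale. The length of a curve of measures is defined through the barycentric weak transport cost with $L^1$ penalty; the curves of length zero are those of Kellerer's theorem. We prove that a right-continuous curve comes from a semimartingale if and only if, for every $a<1$, it dominates a curve of mass $a$ and finite length. No moments are assumed. The condition can be tested by an explicit recursion of convex hulls, or by an inequality of Bichteler--Dellacherie type that involves only the marginals.

The proof takes the generalized \textit{shadow measure} of Bayraktar and Norgilas \cite{BN} to continuous time. The resulting curves are the shortest ones of their mass, and they are nested.

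The test functions in our criterion are convex in space and decreasing in time. Lowther asked whether such functions preserve the semimartingale property. We show that they do not, even when they are applied to a continuous martingale.
\end{abstract}

\maketitle

\section{Introduction}
For a family $\mu=(\mu_t)_{t\in[0,1]}$ of probability measures on $\R$ and a class $\sX$ of real-valued processes, the \textit{marginal problem} is to
\begin{equation}\label{eq:problem}
\textrm{find}\quad X\in\sX\quad\textrm{such that}\quad\Law(X_t)=\mu_t\quad\textrm{for all }t\in[0,1],
\end{equation}
or to recognize from $\mu$ alone that there is no such process.

For martingales the answer goes back to Strassen \cite{Strassen}, Doob \cite{Doob} and Kellerer \cite{Kellerer}: a solution exists exactly when $\mu$ increases in convex order, and it can be chosen Markov. See \cite{BHS,BPS,HPRY} for later proofs and many examples, \cite{HR,PRS} for higher dimensions, and \cite{CHW} for two marginals without means. Criteria are also known for submartingales \cite{Kellerer}, for increasing processes \cite{KK,BoJu}, and for processes with integrable energy or length \cite{Lisini,ALS}. Mimicking theorems \cite{Gyongy,BS} and superposition principles \cite{Trevisan,BCR} deal with a different question, since they start from a given process or a given Fokker--Planck equation.

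We are not aware of any criterion for the class of all semimartingales. The drift of a semimartingale is only almost surely finite, so its marginals can move very irregularly, and it is not easy to tell which irregularities are allowed. For example, let $w$ be continuous and of infinite variation. We will see that the curve $\mathcal N(w(t),1)$ comes from a semimartingale, while $\frac12\delta_{w(t)}+\frac12\mathcal N(0,1)$ does not.

Our starting point is the work of Bayraktar and Norgilas \cite{BN} on two marginals that need not be in convex order. They study the weak transport cost of Gozlan et al. \cite{GRST},
\begin{equation}\label{eq:V}
V(\eta,\chi)=\inf_{\pi\in\Pi(\eta,\chi)}\int_\R\left\lvert x-\int_\R y\,\pi_x(dy)\right\rvert\eta(dx),
\end{equation}
which is the least drift needed to pass from $\eta$ to $\chi$ in one step. They describe its optimizers, and they extend the shadow measure of \cite{BJ16,NS} to arbitrary pairs of measures.

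\subsection{Our contribution} We solve \eqref{eq:problem} for real-valued semimartingales, and we settle a question of Lowther about the test functions that occur in the solution.

\textit{Section \ref{sec:length}: Weak transport along a curve.} The \textit{length} of a curve $(\theta_t)$ is the supremum of $\sum_jV(\theta_{t_{j-1}},\theta_{t_j})$ over all partitions. We first check that right-continuous curves of finite length are exactly the marginals of quasimartingales, and that the length is the least possible conditional variation (Corollary \ref{cor:quasi}). This is a compactness argument. The necessity of the condition, in terms of call prices, was used by Lowther \cite{LowBackward}.

\textit{Section \ref{sec:shadow}: Generalized shadow of a curve.} When $\mu$ has infinite length, part of its mass may still travel at finite cost. Let $\Psi_t$ be a convex function with $\Psi_t''=2\mu_t$, and let $f^c$ denote the convex hull of $f$. For $a\in(0,1)$ and times $t_0<\dots<t_n$, consider the recursion
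\begin{equation}\label{eq:recursion}
u_{-1}=a\ab,\qquad u_j=\Psi_{t_j}-(\Psi_{t_j}-u_{j-1})^c,\quad j=0,\dots,n.
\end{equation}
Each step is the convex hull formula for the shadow from \cite{BHN,BDN,BN}. For curves that increase in convex order, iterated shadows were introduced in \cite{NST,BHJ}. We show that if $u_n(0)$ stays bounded under refinement, then \eqref{eq:recursion} converges to the shortest curve of mass $a$ below $\mu$. Moreover, these curves increase with $a$, and the difference of any two of them has finite length (Theorem \ref{thm:shadow}).

\textit{Section \ref{sec:main}: Marginals of semimartingales.} Our main result, Theorem \ref{thm:main}, states that for a right-continuous curve $\mu$ of probability measures,
\begin{align*}
&\mu\textit{ is the family of marginals of a semimartingale if and only if, for every }a<1,\\
&\textit{there is a curve }\theta\textit{ of mass }a\textit{ and finite length with }\theta_t\leq\mu_t\textit{ for all }t.
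\end{align*}
Equivalently, $u_n(0)$ in \eqref{eq:recursion} is bounded for every $a<1$. A third equivalent condition is an inequality for the integrals against $\mu$ of nearly flat functions that are convex in space and decreasing in time. It plays for marginals the role that the Bichteler--Dellacherie theorem plays for processes.

The point of the proof is that curves $\theta$ of different masses are a priori unrelated, whereas a semimartingale has to carry all of the mass at once. The shadows resolve this, because they cut $\mu$ into countably many layers of finite length. The semimartingale built from these layers has minimal drift at all the chosen levels of mass simultaneously (Corollary \ref{cor:optimal}). In contrast with Kellerer's theorem, it may be impossible to choose a Markov solution (Example \ref{ex:markov}).

\textit{Section \ref{sec:lowther}: Convex and decreasing functions of a martingale.} Let $f(t,x)$ be convex in $x$ and decreasing in $t$, as option prices typically are. If $X$ is a semimartingale, must $f(t,X_t)$ be one too? Lowther \cite{LowNondiff} proved that such processes admit a weaker, Dirichlet-type decomposition. In \cite{LowQuestion} he posed the question, gave several equivalent formulations, and proposed a candidate counterexample supported by numerical evidence. As far as we know the question has remained open. Theorem \ref{thm:lowther} answers it:
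\begin{align*}
&\textit{there are a continuous martingale }X\textit{ and a continuous }f,\textit{ convex in }x\\
&\textit{and decreasing in }t,\textit{ such that }f(t,X_t)\textit{ is not a semimartingale.}
\end{align*}
As a consequence, the inequality in our criterion has no two-sided version, even for martingales (Corollary \ref{cor:onesided}). The proof does not use Lowther's candidate. It uses an envelope of the kind that appears in proofs of Ornstein's $L^1$ non-inequalities \cite{CFM,KiKr,KSW}.

\section{Measures and convex hulls}\label{sec:prelims}
Let $\sP$ be the set of all Borel probability measures on $\R$, and let $\sM$ be the set of finite Borel measures on $\R$ with finite first moment. Elements of $\sP$ need not have a mean. We write $\eta\leq\chi$ if $\chi-\eta$ is a non-negative measure. For $\eta,\chi\in\sM$ of equal mass, $\Pi(\eta,\chi)$ is the set of their couplings, and $\pi(dx,dy)=\eta(dx)\pi_x(dy)$.

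A \textit{curve} is a family $\theta=(\theta_t)_{t\in[0,1]}$ of measures that all have the same total mass, called the mass of $\theta$. Continuity of curves refers to weak convergence. A \textit{sub-curve} of $\mu$ is a curve $\theta$ in $\sM$ with $\theta_t\leq\mu_t$ for all $t$. A \textit{partition} is a non-empty finite set $\tau=\{t_0<\dots<t_n\}\subseteq[0,1]$. Semimartingales are c\`adl\`ag, indexed by $[0,1]$, and defined on filtered probability spaces that satisfy the usual conditions. In particular, their marginals form a right-continuous curve.

For $\eta\in\sM$ and $\mu\in\sP$ define
$$
U_\eta(k):=\int_\R\lvert k-x\rvert\,\eta(dx),\qquad\Psi_\mu(k):=\int_\R\big(\lvert k-x\rvert-\lvert x\rvert\big)\,\mu(dx),\qquad k\in\R.
$$
Both functions are convex, with $U_\eta''=2\eta$ and $\Psi_\mu''=2\mu$ in the sense of distributions. Hence $\eta\leq\mu$ if and only if $\Psi_\mu-U_\eta$ is convex. The slope of $\Psi_\mu$ tends to $\pm1$ at $\pm\infty$.

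For $a>0$, let $\sD(a)$ be the set of convex functions $u:\R\to\R$ such that $u-a\ab$ is bounded. Such functions are $a$-Lipschitz.

\begin{lemma}\label{lem:D}
A function $u$ belongs to $\sD(a)$ if and only if $u=U_\theta+c$ for some $\theta\in\sM$ of mass $a$ and some $c\in\R$. In that case $\theta=u''/2$ and
\begin{equation}\label{eq:c}
c=\lim_{k\to\infty}\left\{\tfrac12\big(u(k)+u(-k)\big)-ak\right\}.
\end{equation}
\end{lemma}
\begin{proof}
If $\theta\in\sM$ has mass $a$, then $\lvert U_\theta(k)-a\lvert k\rvert\rvert\leq\int\lvert x\rvert\,\theta(dx)$. Also, for $k>0$,
$$
\tfrac12\big(U_\theta(k)+U_\theta(-k)\big)-ak=\int_\R(\lvert x\rvert-k)^+\,\theta(dx),
$$
which tends to zero. Conversely, if $u\in\sD(a)$, then $\theta=u''/2$ has mass $a$ and $a-u'(x+)=2\theta((x,\infty))$. The left-hand side is integrable over $(0,\infty)$, so $\int x^+\theta(dx)<\infty$. By symmetry $\theta\in\sM$. The function $u-U_\theta$ is affine and bounded, hence constant.
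\end{proof}

If $f:\R\to\R$ is continuous and has an affine minorant, we write $f^c$ for its largest convex minorant. We use two standard facts. First,
\begin{equation}\label{eq:hull}
f^c(k)=\inf\{\E f(Y):Y\textrm{ takes finitely many values and }\E Y=k\}.
\end{equation}
Second, $f^c$ is affine near every point at which $f^c<f$. The next lemma is due to Beiglb\"ock et al. \cite{BHN}; we include the short proof.

\begin{lemma}\label{lem:hull}
Let $f$ be continuous, let $g$ be convex, and suppose that $f-g$ has an affine minorant. Then $(f-g)^c=(f^c-g)^c$. If $f$ is convex as well, then $f-(f-g)^c$ is convex.
\end{lemma}
\begin{proof}
A convex function $h$ satisfies $h+g\leq f$ if and only if it satisfies $h+g\leq f^c$. This gives the first claim.

For the second, put $v=f-(f-g)^c\geq g$ and suppose that $v$ is not convex. Then there are $x<y$ and an affine function $l$ such that $v-l$ vanishes at $x$ and $y$ and has a positive maximum on $[x,y]$. Let $z\in(x,y)$ be the largest maximizer. If $v(z)>g(z)$, then $(f-g)^c$ is affine near $z$. So $v-l$ is convex near its maximizer $z$, hence constant there, contrary to the choice of $z$. If $v(z)=g(z)$, then the convex function $g-l$ is positive at $z$ and non-positive at $x$ and $y$, which is impossible.
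\end{proof}

\section{Weak transport along a curve}\label{sec:length}
Let $\eta,\chi\in\sM$ have the same mass. The infimum in \eqref{eq:V} is attained (see \cite{BBP,BN}), and the duality theorem of Gozlan et al. \cite{GRST} states that
\begin{equation}\label{eq:duality}
V(\eta,\chi)=\sup\left\{\int_\R\varphi\,d\eta-\int_\R\varphi\,d\chi:\ \varphi\textrm{ convex and $1$-Lipschitz}\right\}.
\end{equation}
The following formula is a restatement of the value found in \cite[Theorem 3.1]{BN}.

\begin{lemma}\label{lem:V}
We have $V(\eta,\chi)=\sup_{k\in\R}\{U_\eta(k)-U_\chi(k)\}$.
\end{lemma}
\begin{proof}
The inequality $\geq$ follows from \eqref{eq:duality}. For the converse, note that a convex $1$-Lipschitz function can be written as
$$
\varphi(x)=\varphi(0)+\int_\R\big(\lvert x-k\rvert-\lvert k\rvert\big)\lambda(dk)+s_+x-s_-x,
$$
where $\lambda=\varphi''/2$, $s_\pm=(1\pm\varphi'(\mp\infty))/2\geq0$, and $\lambda(\R)+s_++s_-=1$. Since $\pm\int x\,(\eta-\chi)(dx)$ is the limit of $U_\eta(k)-U_\chi(k)$ as $k\to\mp\infty$, the claim follows from \eqref{eq:duality}.
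\end{proof}

For a curve $\theta$ in $\sM$ and $s\leq t$, define the \textit{length}
$$
\ell_\theta(s,t):=\sup\left\{\sum_{j=1}^nV(\theta_{t_{j-1}},\theta_{t_j}):\ s=t_0<\dots<t_n=t\right\},\qquad\ell_\theta:=\ell_\theta(0,1).
$$
By Lemma \ref{lem:V}, $V$ satisfies the triangle inequality, so $\ell_\theta(r,s)+\ell_\theta(s,t)=\ell_\theta(r,t)$. The same lemma gives two facts that we use repeatedly:
\begin{align}
&\textrm{if }t\mapsto U_{\theta_t}+c_t\textrm{ is non-decreasing, then }\ell_\theta(s,t)\leq c_t-c_s;\label{eq:length1}\\
&\textrm{if }\ell_\theta<\infty,\textrm{ then }t\mapsto U_{\theta_t}+\ell_\theta(0,t)\textrm{ is non-decreasing.}\label{eq:length2}
\end{align}
In particular, $\ell_\theta=0$ if and only if $\theta$ increases in convex order.

The \textit{conditional variation} of an integrable adapted process $Z$ is
$$
\CV(Z):=\sup_\tau\sum_{j=1}^n\E\big\lvert\E[Z_{t_j}-Z_{t_{j-1}}\mid\sF_{t_{j-1}}]\big\rvert,
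$$
and $Z$ is a quasimartingale if $\CV(Z)<\infty$. Let $\rho_t=\Law(Z_t)$. The law of $(Z_s,Z_t)$ belongs to $\Pi(\rho_s,\rho_t)$, so Jensen's inequality gives
\begin{equation}\label{eq:lower}
\ell_\rho\leq\CV(Z).
\end{equation}
We now prove the converse. Let $D=\mathbb Q\cap[0,1]$.

\begin{proposition}\label{prop:quasi}
Let $\rho$ be a curve in $\sM$ of mass one with $\ell_\rho<\infty$. Then there is a semimartingale $Z$ with $\CV(Z)\leq\ell_\rho$ such that $\Law(Z_1)=\rho_1$ and, for $t<1$, $\Law(Z_t)$ is the weak limit of $\rho_q$ as $q\downarrow t$ in $D$.
\end{proposition}

Together with \eqref{eq:lower} this has the following consequence.

\begin{corollary}\label{cor:quasi}
A right-continuous curve $\rho$ in $\sM$ of mass one is the family of marginals of a c\`adl\`ag quasimartingale if and only if $\ell_\rho<\infty$. In that case $\ell_\rho$ is the minimum of $\CV(Z)$ over all such processes $Z$.
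\end{corollary}

\begin{proof}[Proof of Proposition \ref{prop:quasi}]
Let $D_n\supseteq\{0,1\}$ be finite sets that increase to $D$. Let $(Y^n_q)_{q\in D}$ be a process with marginals $\rho_q$ whose restriction to $D_n$ is a Markov chain, with consecutive values coupled optimally for $V$. The laws of the $Y^n$ are tight on $\R^D$, so a subsequence converges to the law of a process $Y$. Let $(\sG_q)_{q\in D}$ be the natural filtration of $Y$.

Fix $s<t$ in $D$. Let $h$ be a continuous function of finitely many coordinates with index at most $s$, and let $\lvert h\rvert\leq1$. For large $n$ we have $\E[h(Y^n)(Y^n_t-Y^n_s)]\leq\ell_\rho(s,t)$. The marginals do not depend on $n$, so the integrands are uniformly integrable and the inequality passes to $Y$. Taking the supremum over $h$ gives
\begin{equation}\label{eq:drift}
\E\big\lvert\E[Y_t-Y_s\mid\sG_s]\big\rvert\leq\ell_\rho(s,t).
\end{equation}

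Next we recall the argument of Rao \cite{Rao}. For $s\in D_n$, let $s=t_0<\dots<t_k=1$ be the points of $D_n\cap[s,1]$, and set
$$
N^{n,\pm}_s:=\E\Big[Y_1^\pm+\sum_{j=1}^k\big(\E[Y_{t_{j-1}}-Y_{t_j}\mid\sG_{t_{j-1}}]\big)^\pm\ \Big\vert\ \sG_s\Big].
$$
These are non-negative supermartingales on $D_n$ with difference $Y$. They increase with $n$ by Jensen's inequality, and they are bounded in $L^1$ by \eqref{eq:drift}. Their limits are supermartingales $N^\pm$ on $D$ with $Y=N^+-N^-$.

By Doob's regularization theorem \cite[Chapter VI]{DM}, the right limits of $N^\pm$ along $D$ exist almost surely and in $L^1$. With the values $N^\pm_1$ at time one, they form c\`adl\`ag supermartingales for the usual augmentation $(\sF_t)$ of the filtration. Hence $Z_t:=\lim_{q\downarrow t}Y_q$, with $Z_1:=Y_1$, is a semimartingale with the stated marginals.

Finally, take a partition and $\sF_{t_{j-1}}$-measurable $h_j$ with $\lvert h_j\rvert\leq1$. Let $q_j\downarrow t_j$ in $D$, with $q_n=1$ if $t_n=1$. By \eqref{eq:drift},
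$$
\sum_j\E[h_j(Z_{t_j}-Z_{t_{j-1}})]=\lim\sum_j\E[h_j(Y_{q_j}-Y_{q_{j-1}})]\leq\ell_\rho .
$$
Thus $\CV(Z)\leq\ell_\rho$.
\end{proof}

\section{Generalized shadow of a curve}\label{sec:shadow}
For $\nu\in\sP$, $a\in(0,1)$ and $u\in\sD(a)$, define
$$
S_\nu u:=\Psi_\nu-(\Psi_\nu-u)^c.
$$
If $\nu$ has a mean and $u=U_\eta$, then $(S_\nu u)''/2$ is the generalized shadow of $\eta$ in $\nu$ from \cite{BN}, and part (b) below is a form of its associativity. We work with functions rather than measures because the additive constant in Lemma \ref{lem:D} keeps track of the accumulated cost.

\begin{lemma}\label{lem:S}
The function $S_\nu u$ is well defined and has the following properties.
\begin{enumerate}
\item[(a)] It belongs to $\sD(a)$, and it is the smallest convex function $v\geq u$ for which $\Psi_\nu-v$ is convex. In particular, it is monotone in $u$.
\item[(b)] If $g\in\sD(b)$ and $a+b<1$, then $S_\nu(u+g)-S_\nu u$ belongs to $\sD(b)$ and dominates $g$.
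\item[(c)] For every $k\in\R$,
$$
S_\nu u(k)=\sup_Y\left\{\E u(Y)-\int_\R\big(\E\lvert Y-x\rvert-\lvert k-x\rvert\big)\nu(dx)\right\},
$$
where $Y$ takes finitely many values and has mean $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $w=\Psi_\nu-a\ab$ is convex on each half-line and tends to $+\infty$ at $\pm\infty$. Let $k_-$ and $k_+$ minimize it on $(-\infty,0]$ and on $[0,\infty)$, respectively. Let $\tilde w$ equal $w-w(k_-)$ to the left of $k_-$, zero on $[k_-,k_+]$, and $w-w(k_+)$ to the right of $k_+$. Then $\tilde w$ is convex and non-negative, and $\lvert\Psi_\nu-u-\tilde w\rvert\leq C$ for some constant $C$. Hence $(\Psi_\nu-u)^c$ exists, and $0\leq S_\nu u-u\leq2C$.

By Lemma \ref{lem:hull}, $S_\nu u$ is convex, so it belongs to $\sD(a)$. Clearly $\Psi_\nu-S_\nu u$ is convex. If $v\geq u$ and $\Psi_\nu-v$ is convex, then $\Psi_\nu-v\leq(\Psi_\nu-u)^c$, that is, $v\geq S_\nu u$. This proves (a).

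For (b), put $f=(\Psi_\nu-u)^c$. By the first part of Lemma \ref{lem:hull},
$$
S_\nu(u+g)-S_\nu u=f-(f-g)^c\geq g,
$$
and by the second part this function is convex. It differs from $b\ab$ by a bounded function because of (a). Finally, (c) is \eqref{eq:hull} applied to $\Psi_\nu-u$.
\end{proof}

For the rest of this section fix a curve $\mu$ in $\sP$. For $a\in(0,1)$ and $\tau=\{t_0<\dots<t_n\}$ set
$$
u^a_\tau:=S_{\mu_{t_n}}\cdots S_{\mu_{t_0}}(a\ab),\qquad K_\mu(a):=\sup_\tau u^a_\tau(0)\in[0,\infty].
$$
Thus $u^a_\tau$ is the output of \eqref{eq:recursion}. Each $S_\nu$ is monotone and satisfies $S_\nu u\geq u$. Therefore $u^a_\tau$ increases when points are added to $\tau$, and it also increases with $a$.

\begin{lemma}\label{lem:dual}
We have
$$
u^a_\tau(0)\leq\sup\left\{a\varphi_0(0)-\sum_{j=0}^n\int_\R(\varphi_j-\varphi_{j+1})\,d\mu_{t_j}\right\},
$$
where the supremum is over convex $1$-Lipschitz functions $\varphi_0\geq\dots\geq\varphi_{n+1}=\ab$.
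\end{lemma}
\begin{proof}
Let $u_{-1},\dots,u_n$ be as in \eqref{eq:recursion}, and let $\varepsilon>0$. We construct random variables $Y_{n+1}=0,Y_n,\dots,Y_0$, each with finitely many values, and put $\varphi_j(x)=\E\lvert Y_j-x\rvert$. Given $Y_{j+1}$, apply Lemma \ref{lem:S}(c) at each of its values. This yields $Y_j$ with $\E[Y_j\mid Y_{j+1}]=Y_{j+1}$ and
$$
\E u_j(Y_{j+1})\leq\E u_{j-1}(Y_j)-\int_\R(\varphi_j-\varphi_{j+1})\,d\mu_{t_j}+\varepsilon.
$$
Jensen's inequality gives $\varphi_j\geq\varphi_{j+1}$. Now sum over $j$, note that $\E u_{-1}(Y_0)=a\varphi_0(0)$, and let $\varepsilon\downarrow0$.
\end{proof}

Suppose that $K_\mu(a)<\infty$, and define
$$
u^a_t:=\sup\{u^a_\tau:\ \tau\subseteq[0,t]\},\qquad t\in[0,1].
$$
This function is convex and $a$-Lipschitz, and it dominates $a\ab$. So it belongs to $\sD(a)$, and Lemma \ref{lem:D} allows us to write
\begin{equation}\label{eq:shadowcurve}
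u^a_t=U_{\theta^a_t}+c^a_t.
\end{equation}
We call $\theta^a=(\theta^a_t)_{t\in[0,1]}$ the \textit{shadow curve} of mass $a$. The next theorem collects its properties.

\begin{theorem}\label{thm:shadow}
Let $\mu$ be a curve in $\sP$ and let $a\in(0,1)$. Then $K_\mu(a)<\infty$ if and only if $\mu$ has a sub-curve of mass $a$ and finite length. In that case the following hold.
\begin{enumerate}
\item $\theta^a$ is a sub-curve of $\mu$ of finite length. It minimizes $V(a\delta_0,\theta_0)+\ell_\theta$ over all sub-curves $\theta$ of mass $a$, and the minimum is $c^a_1$.
\item If $a<b<1$ and $K_\mu(b)<\infty$, then $\rho:=\theta^b-\theta^a$ is a curve of non-negative measures in $\sM$, and
$$
\ell_\rho\leq(c^b_1-c^a_1)-(c^b_0-c^a_0).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $K_\mu(a)<\infty$. The function $u^a_t$ is the increasing limit of $u^a_\tau$ along the directed set of partitions with $t\in\tau\subseteq[0,t]$. For these partitions $\Psi_{\mu_t}-u^a_\tau$ is convex. Hence so is $\Psi_{\mu_t}-u^a_t$, which means that $\theta^a_t\leq\mu_t$. Moreover, $t\mapsto u^a_t$ is non-decreasing and $u^a_0\geq a\ab=U_{a\delta_0}$. By \eqref{eq:length1} and Lemma \ref{lem:V},
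\begin{equation}\label{eq:upper}
\ell_{\theta^a}\leq c^a_1-c^a_0\quad\textrm{and}\quad V(a\delta_0,\theta^a_0)\leq c^a_0.
\end{equation}

Conversely, let $\theta$ be any sub-curve of mass $a$ and finite length, and set
$$
v_t:=U_{\theta_t}+V(a\delta_0,\theta_0)+\ell_\theta(0,t).
$$
By \eqref{eq:length2} and Lemma \ref{lem:V}, $t\mapsto v_t$ is non-decreasing and $v_0\geq a\ab$. Also, $\Psi_{\mu_t}-v_t$ is convex. Lemma \ref{lem:S}(a) and induction give $u^a_\tau\leq v_{t_n}\leq v_1$ for every $\tau$. Thus $K_\mu(a)<\infty$ and $u^a_1\leq v_1$. By \eqref{eq:c} the last inequality implies $c^a_1\leq V(a\delta_0,\theta_0)+\ell_\theta$. Together with \eqref{eq:upper}, this proves the equivalence and (1).

For (2), put $g_\tau=u^b_\tau-u^a_\tau$. Apply Lemma \ref{lem:S}(b) at each step of the recursion, starting from $g=(b-a)\ab$. We obtain that $g_\tau$ is convex, and that $g_\tau\geq g_{\tau\cap[0,s]}$ whenever $\tau\cap[0,s]\neq\emptyset$. Now let $s<t$, and let $\tau$ increase through the partitions contained in $[0,t]$. Then $g_\tau\to u^b_t-u^a_t$ and $g_{\tau\cap[0,s]}\to u^b_s-u^a_s$. It follows that $u^b_t-u^a_t$ is convex and non-decreasing in $t$. By \eqref{eq:shadowcurve}, its second derivative is $2\rho_t$, and it equals $U_{\rho_t}+c^b_t-c^a_t$. So $\rho_t\geq0$, and \eqref{eq:length1} gives the bound on $\ell_\rho$.
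\end{proof}

\section{Marginals of semimartingales}\label{sec:main}
We can now solve \eqref{eq:problem} for semimartingales.

\begin{theorem}\label{thm:main}
Let $\mu$ be a right-continuous curve in $\sP$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a semimartingale $X$ with $\Law(X_t)=\mu_t$ for all $t\in[0,1]$.
\item[(ii)] For every $a\in(0,1)$, $\mu$ has a sub-curve of mass $a$ and finite length.
\item[(iii)] $K_\mu(a)<\infty$ for every $a\in(0,1)$.
\item[(iv)] For every $\varepsilon\in(0,1)$ there is $\delta>0$ such that
\begin{equation}\label{eq:BD}
\sum_{j=0}^n\int_\R(\varphi_j-\varphi_{j+1})\,d\mu_{t_j}\geq1-\varepsilon
\end{equation}
for all partitions $\{t_0<\dots<t_n\}$ and all convex $\delta$-Lipschitz functions $\varphi_0\geq\dots\geq\varphi_{n+1}$ with $\varphi_0(0)-\varphi_{n+1}(0)=1$.
\end{enumerate}
\end{theorem}

The integrands in \eqref{eq:BD} are non-negative, so (iv) makes sense without moments. In financial terms, the left-hand side is the price of a portfolio of European options. Combined with a position of size at most $\delta$ in the underlying, this portfolio pays approximately one unit of cash or more. Condition (iv) asks that its price be nearly one or more.

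\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of (ii) and (iii) is part of Theorem \ref{thm:shadow}.

(i)$\Rightarrow$(iv). Let $X^*=\sup_t\lvert X_t\rvert$. Consider the elementary integrals $I=\sum_{j=1}^nH_j(X_{t_j}-X_{t_{j-1}})$, where $H_j$ is $\sF_{t_{j-1}}$-measurable and $\lvert H_j\rvert\leq1$. They form a set that is bounded in probability; this is the elementary half of the Bichteler--Dellacherie theorem \cite{Protter}. So there is $M>0$ such that $\PP(\lvert I\rvert+2X^*>M)\leq\varepsilon/2$ for all of them. Put $\delta=\varepsilon/(2M)$.

Given $(\varphi_j)$ as in (iv), let $G=\sum_{j=0}^n(\varphi_j-\varphi_{j+1})(X_{t_j})\geq0$. Let $I$ correspond to $H_j=\varphi_j'(X_{t_{j-1}}+)/\delta$. By convexity,
$$
G=\varphi_0(X_{t_0})-\varphi_{n+1}(X_{t_n})+\sum_{j=1}^n\big(\varphi_j(X_{t_j})-\varphi_j(X_{t_{j-1}})\big)\geq1-2\delta X^*+\delta I.
$$
Hence $G\geq1-\varepsilon/2$ with probability at least $1-\varepsilon/2$, and $\E G\geq1-\varepsilon$.

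(iv)$\Rightarrow$(iii). Fix $a\in(0,1)$ and let $\delta$ correspond to $\varepsilon=1-a$. Let $(\varphi_j)$ be as in Lemma \ref{lem:dual}, and put $m=\varphi_0(0)$. If $m<1/\delta$, the expression maximized in that lemma is at most $a/\delta$. If $m\geq1/\delta$, then \eqref{eq:BD} applies to the functions $\varphi_j/m$ and shows that the expression is at most zero. Hence $K_\mu(a)\leq a/\delta$.

(iii)$\Rightarrow$(i). Choose $0=a_0<a_1<a_2<\dots$ with $a_n\to1$. Put $\theta^{0}=0$ and
$$
\rho^n:=\theta^{a_n}-\theta^{a_{n-1}},\qquad m_n:=a_n-a_{n-1},\qquad n\geq1.
$$
By Theorem \ref{thm:shadow}, $\rho^n$ is a curve in $\sM$ of mass $m_n$ and finite length. The measure $\sum_n\rho^n_t$ has mass one and is dominated by $\mu_t$, so it equals $\mu_t$.

Proposition \ref{prop:quasi}, applied to $\rho^n/m_n$, gives a semimartingale $Z^n$ on a space $(\Omega^n,(\sF^n_t),\PP^n)$. Let $\Omega$ be the disjoint union of the $\Omega^n$, and set
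$$
\PP=\sum_nm_n\PP^n,\qquad\sF_t=\{A:A\cap\Omega^n\in\sF^n_t\textrm{ for all }n\},\qquad X=Z^n\textrm{ on }\Omega^n.
$$
Write $Z^n=Z^n_0+M^n+A^n$, with $M^n$ a local martingale and $A^n$ of finite variation. The $A^n$ combine to a process of finite variation on $\Omega$. The $M^n$ combine to a local martingale: if $(T^n_k)_k$ localizes $M^n$, stop at $T^n_k$ on $\Omega^n$ for $n\leq k$, and at time zero on the remaining sets. Thus $X$ is a semimartingale.

Clearly $\Law(X_1)=\mu_1$. For $t<1$ and bounded continuous $h$, dominated convergence and the right-continuity of $\mu$ give
$$
\E h(X_t)=\sum_n\lim_{q\downarrow t}\int_\R h\,d\rho^n_q=\lim_{q\downarrow t}\int_\R h\,d\mu_q=\int_\R h\,d\mu_t.
$$
This completes the proof.
\end{proof}

The semimartingale just constructed is optimal at all the levels $a_n$ at once. We state this for processes that start at zero.

\begin{corollary}\label{cor:optimal}
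Suppose that $\mu$ satisfies the conditions of Theorem \ref{thm:main} and that $\mu_0=\delta_0$. Let $0<a_1<a_2<\dots$ tend to one. Then there are a semimartingale $X$ with marginals $\mu$, and increasing events $A_n\in\sF_0$ with $\PP(A_n)=a_n$, such that for every $n$
$$
\CV(1_{A_n}X)=c^{a_n}_1\leq\CV(1_{A'}X').
$$
Here $X'$ is any adapted process with marginals $\mu$, and $A'$ is any event of probability $a_n$ in its initial $\sigma$-field for which $1_{A'}X'$ is integrable.
\end{corollary}
\begin{proof}
Take $X$ from the proof above and $A_n=\Omega^1\cup\dots\cup\Omega^n$. Since $\mu_0=\delta_0$, we have $c^a_0=0$ for all $a$. Proposition \ref{prop:quasi} and Theorem \ref{thm:shadow} give $\CV(1_{A_n}X)\leq\sum_{k\leq n}\ell_{\rho^k}\leq c^{a_n}_1$.

On the other hand, $\theta_t=\PP'(A',X'_t\in\cdot)$ is a sub-curve of mass $a_n$ with $\theta_0=a_n\delta_0$. By Theorem \ref{thm:shadow}(1) and \eqref{eq:lower}, applied under $\PP'(\cdot\mid A')$, we get $c^{a_n}_1\leq\ell_\theta\leq\CV(1_{A'}X')$. This also applies to $(X,A_n)$, which gives the equality.
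\end{proof}

\subsection{Examples} The first application shows that regular densities leave no room for an obstruction, however fast they move.

\begin{corollary}\label{cor:density}
Let $\nu$ be a locally finite measure on $\R$. Suppose that $\mu_t(dx)=p(t,x)\nu(dx)\in\sP$ for a continuous $p:[0,1]\times\R\to[0,\infty)$. Then $\mu$ is the family of marginals of a semimartingale.
\end{corollary}
\begin{proof}
The curve $\mu$ is continuous by Scheff\'e's lemma. Fix $a<1$ and $t\in[0,1]$. For large $R$ and small $\varepsilon>0$, the measure $(p(t,x)-\varepsilon)^+1_{[-R,R]}(x)\nu(dx)$ has mass at least $a$. It is dominated by $\mu_s$ for all $s$ near $t$. By compactness of $[0,1]$, $\mu$ has a sub-curve of mass $a$ that is constant on each of finitely many intervals. Such a curve has finite length.
\end{proof}

In particular, $\mathcal N(w(t),1)$ comes from a semimartingale for every continuous $w$. An atom, on the other hand, cannot be hidden in a smooth background.

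\begin{example}\label{ex:atom}
Let $w$ be continuous and $\mu_t=\frac12\delta_{w(t)}+\frac12\mathcal N(0,1)$. Then $\mu$ comes from a semimartingale if and only if $w$ has finite variation.

Sufficiency is clear. For necessity, let $\theta$ be a sub-curve of mass $7/8$ and finite length, and let $F_t(k)=\theta_t((-\infty,k])$. For $s<t$, the function $g=U_{\theta_t}-U_{\theta_s}+\ell_\theta(s,t)$ is non-negative, and $g'=2(F_t-F_s)$. Since $\mu_r-\theta_r$ has mass $1/8$ for every $r$, we have $F_t-F_s\leq-3/8$ on $[w(s),w(t))$ and $F_t-F_s\geq3/8$ on $[w(t),w(s))$. Hence $g(w(s))\geq\frac34\lvert w(t)-w(s)\rvert$. Also $\theta_s(\{w(s)\})\geq3/8$. Using $\int U_{\theta_t}d\theta_s=\int U_{\theta_s}d\theta_t$, we obtain
$$
\tfrac9{32}\lvert w(t)-w(s)\rvert\leq\int_\R g\,d(\theta_s+\theta_t)=\int_\R U_{\theta_t}\,d\theta_t-\int_\R U_{\theta_s}\,d\theta_s+\tfrac74\ell_\theta(s,t).
$$
The right-hand side telescopes along any partition, so $w$ has finite variation.
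\end{example}

The Markov property in Kellerer's theorem does not extend to Theorem \ref{thm:main}.

\begin{example}\label{ex:markov}
Let $w:[0,1]\to[\frac14,\frac34]$ be continuous and of infinite variation on every interval, and let $\mu_t=(1-w(t))\delta_0+w(t)\delta_1$. By Corollary \ref{cor:density}, $\mu$ comes from a semimartingale.

Suppose that $X$ is a c\`adl\`ag Markov process with these marginals. Its paths take values in $\{0,1\}$. So there are $h,c>0$ such that $\PP(X=i\textrm{ on }[0,h])\geq c$ for $i=0,1$. Given $0=t_0<\dots<t_n=h$, let $q^i_j=\PP(X_{t_j}\neq i\mid X_{t_{j-1}}=i)$. The Markov property gives $\prod_j(1-q^i_j)\geq c$, and therefore
$$
\sum_j\lvert w(t_j)-w(t_{j-1})\rvert\leq\sum_j(q^0_j+q^1_j)\leq-2\log c.
$$
This contradicts the choice of $w$.
\end{example}

\begin{remark}
The proof of (i)$\Rightarrow$(iv) works in $\R^d$ without change. The converse relies on Theorem \ref{thm:shadow}(2), which is one-dimensional. We do not know whether (iv) is sufficient when $d\geq2$.
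\end{remark}

\section{Convex and decreasing functions of a martingale}\label{sec:lowther}
The functions $(\varphi_j)$ in \eqref{eq:BD} are the time sections of a function $f(t,x)$ that is convex in $x$ and decreasing in $t$. Formally,
$$
df(t,X_t)=f_x\,dX_t+\tfrac12f_{xx}\,d\langle X\rangle_t+f_t\,dt,
$$
and \eqref{eq:BD} only uses the sign of the middle term. If $f$ increased in $t$, the last two terms would have the same sign, and each would be controlled by their sum. For decreasing $f$ they compete. We finish by showing that both can be infinite, and that their sum can have infinite variation.

\begin{theorem}\label{thm:lowther}
There exist a continuous square-integrable martingale $(X_t)_{t\in[0,1]}$ and a continuous function $f:[0,1]\times\R\to\R$, convex in $x$ and decreasing in $t$, such that $(f(t,X_t))_{t\in[0,1]}$ is not a semimartingale.
\end{theorem}

\begin{corollary}\label{cor:onesided}
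Let $\mu$ be the family of marginals of the martingale constructed in the proof of Theorem \ref{thm:lowther}. Then for every $\delta>0$ the left-hand side of \eqref{eq:BD} is unbounded above, over the partitions and functions allowed there.
\end{corollary}

The proofs need some preparation. Suppose that $X$ is a diffusion, and that its marginal densities are $U_{xx}$ for a smooth function $U(t,x)$ as in Dupire's formula, so that $d\langle X\rangle_t=2U_t/U_{xx}\,dt$. Then the expected variation of the drift of $f(t,X_t)$ is
$$
\iint\lvert U_tf_{xx}+U_{xx}f_t\rvert\,dx\,dt.
$$
We will make this quantity arbitrarily large by adding periodic oscillations to $U=x^2/2+t$ and $f=x^2/2-t$.

\subsection{An unbounded envelope} Let $\sZ=(0,\infty)^4$. A point $z\in\sZ$ stands for the values of $(U_{xx},U_t,f_{xx},-f_t)$, and we set
$$
\gamma(z):=z_2z_3-z_1z_4.
$$
A \textit{pattern} is a pair $P=(p,q)$ of smooth functions of $(t,x)\in\R^2$ that have a common period in $t$ and a common period in $x$. The periods are arbitrary. We write
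$$
DP:=(p_{xx},\,p_t,\,q_{xx},\,-q_t),
$$
and $\langle\cdot\rangle$ denotes the average over a period rectangle. The pattern is \textit{admissible for} $z\in\sZ$ if $z+DP$ takes values in $\sZ$. Define
$$
B(z):=\sup\big\{\big\langle\lvert\gamma(z+DP)\rvert\big\rangle:\ P\textrm{ admissible for }z\big\}\in[0,\infty].
$$

\begin{lemma}\label{lem:B}
The function $B$ has the following properties.
\begin{enumerate}
\item[(a)] $B$ is lower semi-continuous, and $B\geq\lvert\gamma\rvert$.
\item[(b)] $B(z)=z_2z_3\,B(1,1,1,r)$, where $r=z_1z_4/(z_2z_3)$.
\item[(c)] If $b:\sZ\to\R$ is continuous and $b\leq B$, then $\langle b(z+DP)\rangle\leq B(z)$ for every $P$ that is admissible for $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A given pattern is admissible for an open set of points $z$, and its average is continuous in $z$. The zero pattern gives $B\geq\lvert\gamma\rvert$.

(b) Let $\lambda_1,\lambda_2,\lambda_3>0$. The pattern $(p,q)$ is admissible for $z$ if and only if the pattern $(\lambda_1p(\lambda_3t,x),\lambda_2q(\lambda_3t,x))$ is admissible for $(\lambda_1z_1,\lambda_1\lambda_3z_2,\lambda_2z_3,\lambda_2\lambda_3z_4)$. This change multiplies $\gamma$ by $\lambda_1\lambda_2\lambda_3$. Take $\lambda_1=1/z_1$, $\lambda_2=1/z_3$ and $\lambda_3=z_1/z_2$.

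(c) Let $\zeta=z+DP$, let $Q$ be a closed period rectangle of $P$, and let $\varepsilon>0$. For each $\omega\in Q$ there is a pattern that is admissible for $\zeta(\omega)$ and whose average exceeds $b(\zeta(\omega))-\varepsilon$. Both properties persist, with the same pattern, near $\omega$. So we can cut $Q$ into finitely many closed rectangles $Q_i$ and find patterns $P^i$ such that, for all $\omega\in Q_i$,
\begin{equation}\label{eq:local}
P^i\textrm{ is admissible for }\zeta(\omega)\quad\textrm{and}\quad\big\langle\lvert\gamma(\zeta(\omega)+DP^i)\rvert\big\rangle>b(\zeta(\omega))-\varepsilon.
\end{equation}
In this average $\omega$ is held fixed.

Let $\chi_i$ be smooth functions with values in $[0,1]$ and compact support in the interior of $Q_i$. On $Q$ define
$$
P_\delta(t,x):=P(t,x)+\delta^2\sum_i\chi_i(t,x)P^i(t/\delta^2,x/\delta),
$$
and extend it periodically. Uniformly on $Q_i$,
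$$
z+DP_\delta(t,x)=\zeta(t,x)+\chi_i(t,x)(DP^i)(t/\delta^2,x/\delta)+O(\delta).
$$
The main term is a convex combination of $\zeta(t,x)$ and a value of $\zeta(t,x)+DP^i$. By \eqref{eq:local} it stays in a compact subset of $\sZ$, so $P_\delta$ is admissible for $z$ when $\delta$ is small. Averaging the fast periodic variables as $\delta\to0$ gives
$$
B(z)\geq\frac1{\lvert Q\rvert}\sum_i\int_{Q_i}\big\langle\lvert\gamma(\zeta(\omega)+\chi_i(\omega)DP^i)\rvert\big\rangle\,d\omega.
$$
Now let $\chi_i\uparrow1$ on the interior of $Q_i$, use \eqref{eq:local}, and let $\varepsilon\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:B}
We have $B(z)=\infty$ for every $z\in\sZ$.
\end{proposition}
\begin{proof}
Suppose not, and consider
$$
R(r):=\frac{B(1,1,1,r)-\frac12(1+r)}{\sqrt r},\qquad r>0.
$$
By Lemma \ref{lem:B}, $R$ is lower semi-continuous and finite somewhere. Since $B(1,1,1,r)\geq\lvert1-r\rvert$, it tends to $+\infty$ as $r\to0$ and as $r\to\infty$. So $R$ attains a finite minimum $\kappa$ at some point, which we denote by $r$ from now on. By Lemma \ref{lem:B}(b),
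$$
B(z)\geq b(z):=\tfrac12(z_2z_3+z_1z_4)+\kappa\sqrt{z_1z_2z_3z_4},\qquad z\in\sZ,
$$
with equality at $z^*=(1,1,1,r)$. Lemma \ref{lem:B}(c) then gives
\begin{equation}\label{eq:max}
\langle b(z^*+DP)\rangle\leq b(z^*)\quad\textrm{for every }P\textrm{ admissible for }z^*.
\end{equation}

Write $C=\cos(t+x)$ and $S=\sin(t+x)$. Take $p=\varepsilon(S/r-C)$ and $q=-\varepsilon(C+S)$, which is admissible for small $\varepsilon>0$. The components of $\zeta=z^*+DP$ are
$$
\zeta_1=1+\varepsilon(C-S/r),\quad\zeta_2=1+\varepsilon(S+C/r),\quad\zeta_3=1+\varepsilon(C+S),\quad\zeta_4=r+\varepsilon(C-S).
$$
Put $\alpha=\zeta_1\zeta_2$, $\beta=\zeta_3\zeta_4/r$ and $L=(1+1/r)C+(1-1/r)S$. Then
$$
\alpha=1+\varepsilon L+\varepsilon^2(C-S/r)(S+C/r),\qquad\beta=1+\varepsilon L+\varepsilon^2(C^2-S^2)/r.
$$
We have $\langle C^2\rangle=\langle S^2\rangle=\frac12$ and $\langle CS\rangle=0$, so $\langle\alpha\rangle=\langle\beta\rangle=1$. Also $\alpha-\beta=O(\varepsilon^2)$, and therefore
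$$
\big\langle\sqrt{\zeta_1\zeta_2\zeta_3\zeta_4}\big\rangle=\frac{\sqrt r}2\Big\langle\alpha+\beta-\big(\sqrt\alpha-\sqrt\beta\big)^2\Big\rangle=\sqrt r+O(\varepsilon^4).
$$
On the other hand,
$$
\langle\zeta_2\zeta_3\rangle=1+\tfrac12\varepsilon^2(1+1/r),\qquad\langle\zeta_1\zeta_4\rangle=r+\tfrac12\varepsilon^2(1+1/r).
$$
Hence $\langle b(\zeta)\rangle=b(z^*)+\frac12\varepsilon^2(1+1/r)+O(\varepsilon^4)$, whatever the value of $\kappa$. For small $\varepsilon$ this contradicts \eqref{eq:max}.
\end{proof}

\subsection{Construction of the martingale} Let $\mathbf 1=(1,1,1,1)$. To pass from averages to almost sure statements we need one more lemma.

\begin{lemma}\label{lem:ergodic}
Let $P$ be admissible for $\mathbf 1$, and put $\zeta=\mathbf 1+DP$ and $\sigma=\sqrt{2\zeta_2/\zeta_1}$. Let $Y$ solve $dY_s=\sigma(s,Y_s)\,dW_s$ with $Y_{s_0}=y$, where $W$ is a Brownian motion. If $h$ is continuous and has the periods of $P$, then
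$$
\frac1T\int_{s_0}^{s_0+T}h(s,Y_s)\,ds\longrightarrow\langle h\zeta_1\rangle\quad\textrm{in }L^2\textrm{ as }T\to\infty,
$$
uniformly in $(s_0,y)$.
\end{lemma}
\begin{proof}
Let $\xi$ be the period in $x$. Modulo $\xi$, the process $Y$ is a diffusion on a circle whose coefficient is smooth, strictly positive and periodic in time. We have
$$
\partial_t\zeta_1=p_{txx}=\partial_{xx}\zeta_2=\tfrac12\partial_{xx}(\sigma^2\zeta_1).
$$
So the probability measures $\zeta_1(s,x)\,dx/\xi$ on the circle are carried into one another by the transition operators. The transition density over one time period is bounded below by a positive constant. By Doeblin's argument, the conditional law of $Y_s$ modulo $\xi$, given $Y_{s'}$, differs from $\zeta_1(s,x)\,dx/\xi$ in total variation by at most $c_1e^{-c_2(s-s')}$, for constants $c_1,c_2>0$. Hence the mean of the time average is $\langle h\zeta_1\rangle+O(1/T)$, and its variance is $O(1/T)$.
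\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lowther}]
For $n\geq0$, let $I_n=[1-2^{-n},1-2^{-n-1}]$ and let $J_n$ be its middle half. Let $\chi_n$ be a smooth function with values in $[0,1]$ that equals one on $J_n$ and has compact support in the interior of $I_n$. By Proposition \ref{prop:B} there are patterns $P^n=(p^n,q^n)$, admissible for $\mathbf 1$, such that $\zeta^n=\mathbf 1+DP^n$ satisfies
$$
\lvert J_n\rvert\,\big\langle\lvert\gamma(\zeta^n)\rvert\big\rangle\geq2.
$$
Let $\sigma_n=\sqrt{2\zeta^n_2/\zeta^n_1}$. For numbers $\delta_n>0$ chosen below, set $X_0=0$ and, for $t\in I_n$,
$$
dX_t=\sigma_n(t/\delta_n^2,X_t/\delta_n)\,dW_t,\qquad f(t,x)=\frac{x^2}2-t+\delta_n^2\chi_n(t)\,q^n(t/\delta_n^2,x/\delta_n).
$$
Also set $f(1,x)=x^2/2-1$. On each $I_n$ the coefficient of the equation is smooth, bounded and Lipschitz, so $X$ is a well-defined continuous martingale on $[0,1)$.

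The function $f$ is smooth on $[0,1)\times\R$. On $I_n$, with $\zeta^n$ and $q^n$ evaluated at $(t/\delta_n^2,x/\delta_n)$,
$$
f_{xx}=(1-\chi_n)+\chi_n\zeta^n_3>0,\qquad-f_t=(1-\chi_n)+\chi_n\zeta^n_4-\delta_n^2\chi_n'q^n.
$$
So for all small $\delta_n$ we have, on $I_n\times\R$,
\begin{equation}\label{eq:f}
f_t<0,\qquad\lvert f-(x^2/2-t)\rvert\leq2^{-n},\qquad\lvert f_x-x\rvert\leq1.
\end{equation}
Then $f$ is continuous on $[0,1]\times\R$, convex in $x$ and decreasing in $t$.

By It\^o's formula, for $t<1$,
\begin{equation}\label{eq:ito}
f(t,X_t)=\int_0^tf_x(s,X_s)\,dX_s+A_t,\qquad A_t=\frac12\int_0^tf_{xx}(s,X_s)\,d\langle X\rangle_s+\int_0^tf_t(s,X_s)\,ds.
\end{equation}
For $t\in J_n$,
$$
\frac{dA_t}{dt}=\Big(\frac{\zeta^n_2\zeta^n_3}{\zeta^n_1}-\zeta^n_4\Big)(t/\delta_n^2,X_t/\delta_n)=\frac{\gamma(\zeta^n)}{\zeta^n_1}(t/\delta_n^2,X_t/\delta_n).
$$
For $\delta_n^2s\in I_n$, the process $Y_s=X_{\delta_n^2s}/\delta_n$ solves the equation of Lemma \ref{lem:ergodic}. Apply that lemma with $h=\sigma_n^2$, for which $\langle h\zeta^n_1\rangle=2$, and with $h=\lvert\gamma(\zeta^n)\rvert/\zeta^n_1$, for which $\langle h\zeta^n_1\rangle=\langle\lvert\gamma(\zeta^n)\rvert\rangle$. The convergence is uniform in the starting point. Hence, independently of the earlier choices, we can take $\delta_n$ so small that \eqref{eq:f} holds and
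$$
\E\int_{I_n}d\langle X\rangle_t\leq3\lvert I_n\rvert,\qquad\PP\Big(\int_{J_n}\lvert dA_t\rvert<1\Big)\leq2^{-n}.
$$

By the first bound $X$ is bounded in $L^2$, so it extends to a continuous square-integrable martingale on $[0,1]$. By the second bound and the Borel--Cantelli lemma, $A$ has infinite variation on $[0,1)$ almost surely.

Suppose that the continuous process $f(t,X_t)$ were a semimartingale on $[0,1]$. It would then be the sum of a continuous local martingale and a continuous process of finite variation on $[0,1]$, both starting at zero. By \eqref{eq:ito} and the uniqueness of this decomposition, the latter process would coincide with $A$ on $[0,1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:onesided}]
By \eqref{eq:f}, the stochastic integral in \eqref{eq:ito} converges almost surely as $t\uparrow1$, and hence so does $A_t$. Now $A$ is the difference of two increasing processes and has infinite variation, so both of them tend to infinity. In particular,
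$$
A^-_t:=-\int_0^tf_t(s,X_s)\,ds\ \uparrow\ \infty\quad\textrm{almost surely as }t\uparrow1.
$$
Choose $R$ such that the event $E=\{\sup_t\lvert X_t\rvert\leq R\}$ has positive probability, and let
$$
g(t,x)=\inf_{y\in\R}\{f(t,y)+(R+1)\lvert x-y\rvert\}.
$$
This function is convex and $(R+1)$-Lipschitz in $x$, and non-increasing in $t$. By \eqref{eq:f} it equals $f$ for $\lvert x\rvert\leq R$.

Let $\lambda=\min\{1,\delta/(R+1)\}$. For $0=t_0<\dots<t_{n+1}=T<1$, put $\varphi_j=\lambda g(t_j,\cdot)$. Since $f(0,0)-f(T,0)\leq1$, we can add a non-negative constant to $\varphi_0$ to obtain $\varphi_0(0)-\varphi_{n+1}(0)=1$. The left-hand side of \eqref{eq:BD} is then at least
$$
\lambda\,\E\Big[1_E\sum_{j=0}^n\big(f(t_j,X_{t_j})-f(t_{j+1},X_{t_j})\big)\Big].
$$
As the mesh tends to zero, this converges to $\lambda\,\E[1_EA^-_T]$, which tends to infinity as $T\uparrow1$.
\end{proof}

\end{document}
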